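\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}

\begin{document}

\title{On the stable faces of the Kronecker polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manivel proved that a face of the Kronecker polyhedron passing through an additive face is stable exactly when it is strongly simplicial. We give an elementary proof. Gaussian elimination expands every highest weight vector in explicit monomials, and a strongly simplicial face carries at most one monomial of each weight. That monomial is a polynomial because one of its powers is. We also compute the stable Kronecker coefficients attached to interior points of these faces, and show that such a face can contain lattice points with zero Kronecker coefficient.
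\end{abstract}

\section{Introduction}

The Kronecker coefficient $g(\lambda,\mu,\nu)$ is the multiplicity of the Specht module $[\lambda]$ in $[\mu]\otimes[\nu]$. We write $g(\tau)$ for a triple $\tau=(\lambda,\mu,\nu)$, and set $g(\tau)=0$ unless $\tau$ consists of three partitions of one integer. Murnaghan noticed that $g(\tau)$ stops changing when the three first rows are made long enough. Stembridge \cite{stem} asked which other directions of growth have this effect.

\medskip\noindent{\bf Definition.} {\it A triple $\tau$ is} weakly stable {\it when $g(k\tau)=1$ for all $k\ge 1$. It is} stable {\it when $g(\tau)\neq 0$ and $g(\sigma+k\tau)$ is a bounded function of $k$, for every triple of partitions $\sigma$.}

\medskip
Fix $a,b\ge 2$ and let $n=ab$. As in \cite{ak2}, we consider triples of lengths at most $n,a,b$. They lie in $\Lambda=\ZZ^n\oplus\ZZ^a\oplus\ZZ^b$, whose three summands have bases $(\varepsilon_p)$, $(e_i)$, $(f_j)$. Those with $g(\tau)\ne 0$ generate a polyhedral cone $K$, the {\it Kronecker polyhedron}.

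Let $T$ be a standard tableau on the rectangle with $a$ rows and $b$ columns. If $T(i,j)=p$ we put
$$h_p=e_i+f_j,\qquad \omega_p=\varepsilon_p+h_p .$$
The vectors $\sum\lambda_p\omega_p$ with $\lambda_1\ge\cdots\ge\lambda_n\ge 0$ form a cone $f_T$. The tableau is {\it additive} if it ranks the boxes according to the values of $x_i+y_j$, for some real numbers $x_i,y_j$ making these sums distinct. Then $f_T$ is a face of $K$, called an {\it additive face}, and its lattice points are stable (Manivel \cite{ak1}; for stability see also Vallejo \cite{val}).

Call a pair $p>q$ {\it free} unless the boxes numbered $p$ and $q$ are both in the first row, or both in the first column. The {\it conormal weights} are the vectors
$$\eta_{pq}=h_p-h_q,\qquad (p,q)\ \mbox{free}.$$
They form a list with repetitions: those of type $e_i-e_k$ occur $b-1$ times, those of type $f_j-f_l$ occur $a-1$ times, and the others occur once.

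\medskip\noindent{\bf Definition.} {\it Let $F$ be a face of $K$ containing $f_T$. The} conormal weights of $F$ {\it are the members of this list that lie in the linear span of $F$. The face is} strongly simplicial {\it if they are linearly independent, repetitions included. We denote by $L_F$ the lattice they generate together with $\omega_1,\ldots,\omega_n$.}

\medskip
The purpose of this note is to give a short proof of the following result, which combines Theorems 1 and 2 of \cite{ak2}.

\begin{theo}[Manivel]\label{main}
Let $F$ be a face of $K$ containing an additive face $f_T$.
\begin{enumerate}
\item If $F$ is strongly simplicial, every point of $F\cap L_F$ is stable and weakly stable, and $g$ vanishes at the other lattice points of $F$.
\item Otherwise $F$ contains a triple $\tau$ such that $g(k\tau)\ge k+1$ for all $k$. This triple is neither stable nor weakly stable.
\end{enumerate}
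\end{theo}

The original proof expands sections of line bundles along an embedding of flag varieties. It relies on the description of $K$ near $f_T$, obtained in \cite{ak1} from Serre vanishing. To see that $g\ne 0$ on $F\cap L_F$, it first finds the inequalities of $F$ by crossing walls between additive tableaux, and then writes each point as a sum of additive triples. The second assertion comes from the Kawamata--Viehweg theorem on a blow-up. Another way to stable faces has since been followed by Pelletier \cite{pel}. One reduces to a Levi subgroup by Geometric Invariant Theory, as in the work of Brion \cite{brion} and Ressayre \cite{res}. One then applies the theorem of Sam and Snowden \cite{ss} that weak stability implies stability.

We need none of these results. Our ingredients are Schur--Weyl duality, the $LDU$ decomposition of a matrix, and unique factorization of polynomials. The shape of $F$ never has to be determined. Additivity plays no role either, so that $T$ can be any standard tableau with $f_T\subset F$.

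Several ideas are borrowed. Restricting highest weight vectors to the open Gauss cell is classical \cite{zh}, and Lemma \ref{gauss} is an explicit statement in the spirit of the local structure theorem \cite{blv}. Fan and Fei \cite{ff} have recently used a chart of this kind for plethysm. The upper bound that the chart provides, and the counting argument in the first step of our proof, are those of \cite{ak2}. Normality is used for related purposes in \cite{res,ss}. What we add is the observation that the chart also gives the lower bounds, by clearing denominators and extracting a root.

Theorem \ref{main} is proved in Sections 2.1, 2.2 and 3.1. Section 2.3 deals with two questions raised in \cite{ak2}, and Section 3.2 recovers the formula for the degree of a face.

\section{Strongly simplicial faces}

\subsection{The elimination method}

We work with $n\times n$ complex matrices $X$, and use $T$ to identify the indices $1,\ldots,n$ with the boxes of the rectangle. For $u\in GL_a$ and $v\in GL_b$, the matrix $u\otimes v$ has entry $u_{ik}v_{jl}$ in position $((i,j),(k,l))$. Since $T$ is standard, it is lower triangular when $u$ and $v$ are.

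We say that a rational function $P$ has {\it weight} $\tau=(\lambda,\mu,\nu)$ if
$$P((u\otimes v)Xw)=\prod_p w_{pp}^{\lambda_p}\prod_i u_{ii}^{\mu_i}\prod_j v_{jj}^{\nu_j}\;P(X)$$
for all invertible lower triangular $u,v$ and upper triangular $w$. Let $R_\tau$ be the space of {\it polynomials} of weight $\tau$. These are the highest weight vectors in the Schur--Weyl decomposition
$${\rm Sym}(\CC^n\otimes\CC^a\otimes\CC^b)=\bigoplus_{\lambda,\mu,\nu}(S_\lambda\CC^n\otimes S_\mu\CC^a\otimes S_\nu\CC^b)^{\oplus g(\lambda,\mu,\nu)}$$
(see \cite[(8.2.1)]{blmw}), so that
$$g(\tau)=\dim R_\tau .$$
Weights add under multiplication. Hence $g(\sigma+\tau)\ge g(\sigma)$ when $g(\tau)\neq 0$, and the bounded sequences in the definition of stability are eventually constant. Moreover {\it every lattice point of $K$ has a positive multiple at which $g\ne 0$}, since it is a nonnegative rational combination of triples at which $g\neq 0$.

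Let $\Delta_p$ be the leading principal minor of size $p$, with $\Delta_0=1$, and let $\Delta=\Delta_1\cdots\Delta_n$. A lower unitriangular matrix $Z=(z_{pq})$ is {\it reduced} if $z_{pq}=0$ for every pair $p>q$ that is not free.

\begin{lemm}\label{gauss}
A matrix $X$ with $\Delta(X)\neq 0$ has a unique factorization
$$X=(u\otimes v)\,Z\,D\,w,$$
where $u,v$ are lower unitriangular, $Z$ is reduced, $D$ is diagonal and $w$ is upper unitriangular. The diagonal entries of $D$ are $d_p=\Delta_p/\Delta_{p-1}$, and the entries of $Z$ belong to $\CC[X,\Delta^{-1}]$. As functions of $X$, $d_p$ has weight $\omega_p$, and $z_{pq}$ has weight $\eta_{pq}$ for $(p,q)$ free.
\end{lemm}

\noindent{\it Proof.} Gaussian elimination gives a unique factorization $X=LDw$ with $L$ lower unitriangular. Here $d_p=\Delta_p/\Delta_{p-1}$, and the entries of $L$ are in $\CC[X,\Delta^{-1}]$.

Let $L'$ and $L''$ be the principal submatrices of $L$ indexed by the first column and the first row of $T$, respectively. They are lower unitriangular, and $L$ is reduced exactly when both are identity matrices. If $u$ and $v$ are lower unitriangular, their first rows are $(1,0,\ldots,0)$, and therefore
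$$((u\otimes v)L)'=uL',\qquad ((u\otimes v)L)''=vL''.$$
So $Z=(u\otimes v)^{-1}L$ is reduced if and only if $u=L'$ and $v=L''$. This proves everything except the claim on weights.

By uniqueness, $Z$ and $D$ are invariant under the three unitriangular groups. If $s,t,r$ are invertible diagonal matrices and $c=s\otimes t$, replacing $X$ by $cXr$ replaces $Z$ by $cZc^{-1}$ and $D$ by $cDr$. This gives the weights. $\Box$

\medskip
The functions $d_p$, and $z_{pq}$ for $(p,q)$ free, will be called the {\it variables}. They are algebraically independent, because $Z$ and the invertible matrix $D$ can be chosen at will. By a {\it monomial} we mean a product of nonnegative powers of the variables. For example $\Delta$ is a monomial, with weight in $f_T$. The lemma has two immediate consequences.

\begin{itemize}
\item[(A)] {\it Any $P\in R_\tau$ satisfies $P(X)=P(ZD)$, hence is a linear combination of monomials of weight $\tau$.}
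\item[(B)] {\it Any monomial becomes a polynomial in $X$ once multiplied by a large power of $\Delta$.}
\end{itemize}

\subsection{Monomials on a face}

Let $F$ be a face containing $f_T$. Write $F=K\cap\ker\varphi$, where the linear form $\varphi$ is nonnegative on $K$. It vanishes on each $\omega_p$, since these vectors lie in the span of $f_T$. By (B), the weight of $\Delta^Nz_{pq}$ is in $K$ for large $N$. Therefore $\varphi(\eta_{pq})\ge 0$, with equality exactly when $\eta_{pq}$ is in the span of $F$.

Call a variable {\it inner} if $\varphi$ vanishes on its weight, and {\it outer} if $\varphi$ is positive on it. The weights of the inner variables are the $\omega_p$ and the conormal weights of $F$, so they generate $L_F$. Only $\omega_p$ involves $\varepsilon_p$. Thus {\it $F$ is strongly simplicial if and only if the inner variables have linearly independent weights.}

\medskip\noindent{\it Remark.} Conversely, by (A), a linear form that vanishes on $f_T$ and is nonnegative on the $\eta_{pq}$ is nonnegative on $K$. So the faces of $K$ through $f_T$ and the faces of the cone generated by the $\eta_{pq}$ are cut out by the same forms. This is the correspondence through which strong simpliciality is defined in \cite[\S 2.2]{ak2}, and the two definitions agree.

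\medskip\noindent{\it Proof of Theorem \ref{main} (1).} Let $\tau$ be a lattice point of $F$.

\smallskip\noindent{\it Step 1: counting monomials.} Let $\sigma\in\Lambda$. In a monomial of weight $\sigma+k\tau$, the exponents $t_{pq}$ of the outer variables satisfy
\begin{equation}\label{count}
\sum_{\rm outer}t_{pq}\,\varphi(\eta_{pq})=\varphi(\sigma).
\end{equation}
This equation does not involve $k$. Its coefficients are positive, so it has finitely many solutions in nonnegative integers. Given a solution and $k$, the inner exponents are determined, by linear independence. So the number of monomials of weight $\sigma+k\tau$ is bounded independently of $k$.

For $\sigma=0$ we find at most one monomial of weight $k\tau$, and it involves only inner variables. By (A), $g(\tau)\le 1$, and $g(\tau)=0$ if $\tau\notin L_F$.

\smallskip\noindent{\it Step 2: extracting a root.} Suppose that $\tau\in L_F$. Then $\tau$ is the weight of a product $M$ of integer powers, possibly negative, of the inner variables. Choose $N\geq 1$ such that $R_{N\tau}$ contains some $P\neq 0$. By (A) and Step 1, $P$ is proportional to a monomial in the inner variables. This monomial has the same weight as $M^N$, so it equals $M^N$.

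Thus $M$ is a rational function of $X$ whose $N$-th power is a polynomial. By unique factorization, $M$ is a polynomial. Hence $M\in R_\tau$ and $g(\tau)=1$. The same holds for all multiples of $\tau$, which is therefore weakly stable.

\smallskip\noindent{\it Step 3: stability.} If $\sigma\in\Lambda$, then $g(\sigma+k\tau)$ is bounded by (A) and Step 1. The definition also allows triples $\sigma=(\alpha,\beta,\gamma)$ of longer partitions. In that case, enlarge the rectangle until $\sigma$ fits, and extend $T$ to any standard tableau on the larger rectangle. The old variables keep their weights. The new ones, $d_p$ and $z_{pq}$ with $p>n$, occur only in the rows of $ZD$ of index $p>n$.

These rows correspond to boxes $(i,j)$ with $i>a$ or $j>b$. A polynomial $P$ of weight $\sigma+k\tau$ therefore has degree at most
$$\sum_{i>a}\beta_i+\sum_{j>b}\gamma_j$$
in their entries. So each monomial of $P(ZD)$ is the product of a monomial in the new variables, taken from a finite set independent of $k$ and $P$, with a monomial in the old variables. For each choice of the first factor, the second has weight $\sigma'+k\tau$ for a fixed $\sigma'\in\Lambda$, and Step 1 bounds the number of possibilities. By (A), $g(\sigma+k\tau)$ is bounded. $\Box$

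\subsection{Stable coefficients and an example}

In the remarks closing \cite[\S 2.2]{ak2}, Manivel asks whether the stable Kronecker coefficients of a strongly simplicial face count points in polytopes. For interior triples, the bound found in Step 1 turns out to be exact. (Paradan \cite{par} gives a geometric formula for stable multiplicities in a much wider setting.)

\begin{prop}
Let $F$ be strongly simplicial, let $\tau\in L_F$ lie in the relative interior of $F$, and let $\sigma\in\Lambda$. For large $k$, the coefficient $g(\sigma+k\tau)$ is the number of families of nonnegative integers $t_{pq}$, indexed by the outer variables, such that
$$\sigma-\sum_{\rm outer} t_{pq}\eta_{pq}\in L_F.$$
\end{prop}

\noindent{\it Proof.} These families satisfy (\ref{count}), so their number is finite. By Step 1 it is an upper bound. Each family defines a Laurent monomial $Q$ of weight $\sigma$, in which only inner variables can have negative exponents.

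Choose $N$ such that all the $\Delta^Nz_{pq}$ are polynomials. Let $\Pi$ be the product of $\Delta$ and of the $\Delta^Nz_{pq}$ with $z_{pq}$ inner. Its weight $\rho$ is in $F\cap L_F$. Fix $j$ so large that all the $Q\Pi^j$ are polynomials. Since $\tau$ is interior, $k\tau-j\rho$ lies in $F\cap L_F$ for large $k$, and is then the weight of a nonzero polynomial $M$ by Theorem \ref{main}. The products $Q\Pi^jM$ are linearly independent elements of $R_{\sigma+k\tau}$. $\Box$

\medskip
The other question is whether $F$ can have lattice points outside $L_F$. It can.

\medskip\noindent{\bf Example.} Let $a=b=6$ and
$$x=(0,1,11,13,30,33),\qquad y=(0,3,21,23,30,31).$$
Let $T$ be the additive tableau defined by a small generic perturbation of $x$ and $y$. The form
$$\varphi(\lambda,\mu,\nu)=\sum_i x_i\mu_i+\sum_j y_j\nu_j-\sum_{i,j}(x_i+y_j)\lambda_{T(i,j)}$$
vanishes on the $\omega_p$ and is nonnegative on the $\eta_{pq}$. By (A) it defines a face $F\supset f_T$. The conormal weights of $F$ come from the coincidences between positive differences of $x$ and of $y$. These differences are, respectively,
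$$\begin{array}{l}
1,2,3,10,11,12,13,17,19,20,22,29,30,32,33,\\
1,2,3,7,8,9,10,18,20,21,23,27,28,30,31.
\end{array}$$
So $F$ has six conormal weights $\pm(\xi-\zeta)$, given by the table
$$\begin{array}{c|cccccc}
 &1&2&3&10&20&30\\ \hline
\xi&e_2-e_1&e_4-e_3&e_6-e_5&e_3-e_2&e_6-e_4&e_5-e_1\\
\zeta&f_6-f_5&f_4-f_3&f_2-f_1&f_6-f_3&f_4-f_2&f_5-f_1
\end{array}$$
Each line lists the edges of a hexagon, hence satisfies a single linear relation up to scale. The coefficients are $(1,1,-1,1,1,-1)$ for $\xi$ and $(1,1,-1,-1,-1,1)$ for $\zeta$. They are not proportional, so the six weights are independent and $F$ is strongly simplicial.

Every $e_i$ and every $f_j$ appears twice in the table, so the sum of the six weights is in $2\Lambda$. Multiply the six corresponding variables by a large even power of $\Delta$. We obtain a polynomial of weight $2\tau$, where $\tau$ is a lattice point of $F$ that is not in $L_F$. By Theorem \ref{main}, $g(k\tau)$ is $1$ for even $k$ and $0$ for odd $k$.

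In particular, the restriction to $L_F$ made in \cite[Theorem 2]{ak2} is necessary. Strongly simplicial faces need not be stable in the stricter sense that all their lattice points are weakly stable.

\section{Non simplicial faces}

We keep the notation of Section 2.2, for an arbitrary face $F\supset f_T$.

\subsection{The failure of stability}

\noindent{\it Proof of Theorem \ref{main} (2).} The weights of the inner variables satisfy a nontrivial relation with integer coefficients. Its positive and negative parts define two distinct monomials $M,M'$ in the inner variables, with the same weight. After multiplying both by a power of $\Delta$, we may assume by (B) that they are polynomials. Their common weight $\tau$ is then in $K\cap\ker\varphi=F$. The space $R_{k\tau}$ contains the $k+1$ distinct monomials $M^i(M')^{k-i}$, for $0\le i\le k$. $\Box$

\subsection{The order of growth}

Let $\delta$ be the dimension of the space of linear relations among the conormal weights of $F$, or equivalently among the weights of the inner variables. Using $\delta$ relations at once, we recover \cite[Theorem 3]{ak2}: stretched Kronecker coefficients have degree $\delta$ in the interior of $F$.

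\begin{theo}
Every lattice point $\tau=(\lambda,\mu,\nu)$ of $F$ satisfies $g(k\tau)\le (k|\lambda|+1)^\delta$. If $\tau$ is in the relative interior of $F$, there is an integer $m\ge 1$ such that $g(km\tau)\ge (k+1)^\delta$ for all $k$.
\end{theo}

\noindent{\it Proof.} A polynomial $P\in R_{k\tau}$ has degree $k|\lambda|$. The monomials of $P(ZD)$ therefore have exponents at most $k|\lambda|$, and they involve only inner variables. Such a monomial is determined by its weight and by the exponents of $\delta$ suitably chosen variables. This gives the upper bound.

Now take $\delta$ independent integer relations. As in Section 3.1, the $s$-th one gives two monomials $M_s,M'_s$ that are polynomials, with a common weight $\tau_s\in F$. Let $\rho=\tau_1+\cdots+\tau_\delta$. Since the relations are independent, the products
$$\prod_{s=1}^\delta M_s^{i_s}(M'_s)^{k-i_s},\qquad 0\le i_s\le k,$$
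are distinct. Hence $g(k\rho)\ge(k+1)^\delta$. If $\tau$ is interior, then $r\tau-\rho\in F$ for some integer $r\ge 1$, and $g(N(r\tau-\rho))\ne 0$ for some $N\ge 1$. With $m=Nr$ we get $g(km\tau)\ge g(kN\rho)\ge (k+1)^\delta$. $\Box$

\end{document}
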